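\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\H{\mathsf{H}}
\def\V{\mathsf{V}}
\def\GC{\textit{GC}}
\def\GH{\textit{GH}}
\def\enh{{\operatorname{big}}}
\def\inv{\operatorname{inv}}

\begin{document}

\title{Double points do not change grid homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the double-point enhanced grid complex of any knot or link
is isomorphic, over the integers, to the ordinary grid complex with a free
variable adjoined. This settles an open problem of Ozsv\'ath, Stipsicz,
and Szab\'o, and shows that the enhanced Legendrian and transverse
invariants are equivalent to the usual ones.
\end{abstract}

\maketitle

%*********************************************************************
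%*********************************************************************

\section{Introduction}

Grid homology \cite{bib:MOS,bib:MOST} computes knot Floer homology by
counting rectangles in a grid diagram. Only \textit{empty} rectangles are
counted, namely those with no point of the state in their interior.
Lipshitz \cite{bib:Lip} discovered that this restriction can be dropped.
If a rectangle with $k$ interior points is given the weight $v^k$, where
$v$ is a new variable, then one still obtains a chain complex
$\GC^\enh$, and its homology $\GH^\enh$ is again a knot invariant. The
extra rectangles correspond to holomorphic curves with double points, and
$\GH^\enh$ is called \textit{double-point enhanced grid homology}.

Setting $v=0$ in $\GC^\enh$ recovers the ordinary complex $\GC^-$, so
there is a spectral sequence from $\GH^-(K)[v]$ to $\GH^\enh(K)$. Whether
the enhancement ever contains new information has been unclear since it
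was introduced. Among the open problems in the book of Ozsv\'ath,
Stipsicz, and Szab\'o \cite[Chapter~17]{bib:OSS} is the question of
whether
\[
\GH^\enh(K) \cong \GH^-(K)[v]
\]
for every knot $K$.

The enhanced theory has since been developed in parallel with the ordinary
one. Ratigan, Wang, and Wang \cite{bib:RWW} gave a combinatorial proof of
its invariance. Thakar \cite{bib:Tha} extended it to integer coefficients,
established a skein exact sequence, and studied analogues of $\tau$.
Lewis, Ojakli, Petkova, and Shapiro \cite{bib:LOPS} defined enhanced
versions of the Legendrian and transverse invariants of \cite{bib:OST},
which are represented by two distinguished states $x^+$ and $x^-$. To our
knowledge, the isomorphism above has been established only for special
classes of knots, such as alternating knots, where the gradings leave no
room for higher differentials.

In this paper, we prove the isomorphism for all knots and links, and at
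the level of chain complexes. Our argument loosely resembles the method of
Khandhawit and Ng \cite{bib:KN}. They decided whether $x^+$ is
null-homologous in infinitely many grid diagrams at once, by finding a
cancellation among rectangles that is the same for each member of the
family. We consider the family of \textit{all} grid diagrams of
a given size, with the higher terms of the enhanced differential in the
role of $x^+$. These terms are shown to be null-homologous by a single
cancellation among thin rectangles that makes no reference to the knot.

\begin{theorem}
Let $G$ be an $n\times n$ grid diagram for an oriented knot or link. There
is an isomorphism
\[
\Phi\colon\thinspace \GC^-(G)\otimes\Z[v] \longrightarrow \GC^\enh(G)
\]
of bigraded chain complexes over $\Z[U_1,\dots,U_n,v]$ that is congruent
to the identity modulo $v$ and satisfies $\Phi(x^\pm)=x^\pm$. In
particular, $\GH^\enh(K)\cong\GH^-(K)[v]$ as bigraded modules for every
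knot $K$, with coefficients in any commutative ring.
\label{thm:main}
\end{theorem}

\noindent
Since $\Phi$ is linear in the $U_i$, the same holds for the hat and tilde
versions. The spectral sequence above therefore always collapses, and
there are no extension problems. For the invariants of
\cite{bib:OST,bib:LOPS} we obtain the following.

\begin{corollary}
In each of the minus, hat, and tilde versions, the enhanced class of
$x^\pm$ vanishes if and only if the ordinary class does. More generally,
two Legendrian or transverse knots are distinguished by the isomorphism
type of the enhanced homology together with this class if and only if they
are distinguished by the isomorphism type of the ordinary homology
together with this class.
\label{cor:legendrian}
\end{corollary}

\noindent
For example, the enhanced invariants separate the transverse knots in
\cite{bib:KN,bib:NOT} that the ordinary invariants separate. They cannot
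be used in this way to find any transversely nonsimple knot that the
ordinary invariants miss.

The cancellation takes place in the complex of positive domains of
Manolescu and Sarkar \cite{bib:MS}. They proved that this complex has no
higher homology, and used this fact to remove obstructions in their
construction of a knot Floer spectrum; an earlier argument of the same
kind appears in \cite{bib:MOT}. We include a short proof of their result
as Proposition~\ref{prop:vanish}. It does not apply directly to our
problem. It concerns a grid in which just one square is blocked, and in
such a grid the enhanced differential does not square to zero. The new
steps are to add rectangles that wrap around the torus, to compute the
square of the resulting operator exactly, and to absorb the error by a
change of variables that becomes invisible once all of the $X$'s are
restored.

Our argument is specific to grid diagrams, and we make no claim about the
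version of Lipshitz's construction for general $3$-manifolds. We set up
the algebra of positive domains in Section~\ref{sec:domains}, and prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:legendrian} in
Section~\ref{sec:proof}.

%*********************************************************************
%*********************************************************************

\section{Domains, Rectangles, and Grid Complexes}
\label{sec:domains}

This section fixes our conventions. The facts that we quote about domains
and gradings can be found in \cite{bib:MOST,bib:OSS} and
\cite[Section~2]{bib:MS}. For a statement $P$, we write $[P]$ for $1$ if
$P$ holds and $0$ otherwise.

%*********************************************************************
\subsection{States and domains}
\label{ssec:states}

Fix $n\geq 2$. The torus $\R^2/n\Z^2$ carries $n$ vertical and $n$
horizontal circles, at the integer coordinates $1,\dots,n$. For
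$j,i\in\Z/n$, the \textit{square} $(j,i)$ is $[j,j+1]\times[i,i+1]$; it
lies in \textit{column} $j$ and \textit{row} $i$. Thus the planar region
$[1,n]^2$ consists of the squares outside row $0$ and column $0$.

A \textit{state} is a permutation $x$ of $\{1,\dots,n\}$, which we identify
with the set of points $(j,x(j))$. A \textit{domain} from $x$ to $y$ is an
integer-valued function $f$ on the squares such that
\[
f(j,i)+f(j-1,i-1)-f(j-1,i)-f(j,i-1) = [x(j)=i]-[y(j)=i]
\]
for $1\leq i,j\leq n$. The states $x$ and $y$ are part of the data of the
domain. Put
\[
N_x(j,i)=\#\{k \,|\, 1\leq k\leq j,~x(k)\leq i\}.
\]
Summing the defining condition shows that it is equivalent to
\begin{equation}
f(j,i)=f(j,0)+f(0,i)-f(0,0)+N_x(j,i)-N_y(j,i)
\label{eq:domain}
\end{equation}
for $0\leq i,j\leq n$. A domain is \textit{positive} if $f\geq 0$. If $f$
goes from $x$ to $y$ and $f'$ goes from $y$ to $z$, then their sum is a
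domain $f*f'$ from $x$ to $z$.

For a lattice point $p$, let $n_p(f)$ be the average of $f$ over the four
squares adjacent to $p$. The \textit{index}
\[
\mu(f)=\sum_{p\in x}n_p(f)+\sum_{p\in y}n_p(f)
\]
is an integer and is additive under $*$. It is clearly nonnegative on
positive domains. A single row or column is a domain from any state to
itself, of index $2$.

%*********************************************************************
\subsection{Rectangles and signs}
\label{ssec:rectangles}

Let $x$ be a state. A \textit{wrapped rectangle} from $x$ is a rectangle in
$\R^2$, taken up to translation by $n\Z^2$, whose lower left and upper
right corners project to two different points of $x$. Replacing these two
points by the projections of the other two corners gives a state $y$.
Projecting the rectangle to the torus, with multiplicity, gives a positive
domain from $x$ to $y$.

If the width and height are both less than $n$, we speak simply of a
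\textit{rectangle}. A rectangle $r$ with $k$ points of $x$ in its interior
has index $2k+1$, and is \textit{empty} if $k=0$. Every wrapped rectangle
is obtained from a unique rectangle $r$ by adding $sn$ to its width and
$tn$ to its height, for some $s,t\geq 0$. If $r$ occupies the set of
columns $J$ and the set of rows $I$, then the domain of this wrapped
rectangle is
\begin{equation}
(j,i)\longmapsto \bigl([j\in J]+s\bigr)\bigl([i\in I]+t\bigr).
\label{eq:wrapped}
\end{equation}
It differs from $r$ by a sum of rows and columns. Hence every wrapped
rectangle has odd index, and those of index $1$ are exactly the empty
rectangles.

We define signs using the spin extension of the symmetric group, following
Gallais \cite{bib:Gal}; see also \cite[Chapter~15]{bib:OSS} and
\cite{bib:Tha}. A reader interested only in $\Z/2$ coefficients may ignore
them. In the real Clifford algebra with anticommuting generators
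$e_1,\dots,e_n$ satisfying $e_a^2=-1$, let
\[
\tau_{ab}=(e_a-e_b)/\sqrt{2} \qquad (a\neq b).
\]
Then $\tau_{ab}^2=-1$ and $\tau_{ba}=-\tau_{ab}$. These elements generate a
central extension of the symmetric group by $\{\pm1\}$, in which
$\tau_{ab}$ lies over the transposition $(a\,b)$. Choose a lift
$\hat{x}$ of each state $x$. If $r$ is a wrapped rectangle from $x$ to $y$
whose left and right sides lie over the vertical circles $a$ and $b$, then
its \textit{sign} $S(r)\in\{\pm1\}$ is defined by
\[
\hat{x}\,\tau_{ab}=S(r)\,\hat{y}.
\]
Note that $S(r)$ does not depend on $s$ and $t$. On empty rectangles, $S$
is a sign assignment in the usual sense.

%*********************************************************************
\subsection{The grid complexes}
\label{ssec:complexes}

A \textit{grid diagram} $G$ places an $X$ in one square of each row and
column, and likewise markings $O_1,\dots,O_n$. For a positive domain $f$,
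write $O_m(f)$ for the value of $f$ on the square containing $O_m$, and put
$U^f=\prod_m U_m^{O_m(f)}$. We say that $f$ \textit{avoids the $X$'s} if it
vanishes on every square containing an $X$.

The complex $\GC^\enh(G)$ is the free $\Z[U_1,\dots,U_n,v]$-module
generated by the states, with differential
\[
\partial^\enh x=\sum_y\sum_r S(r)\,v^{(\mu(r)-1)/2}\,U^r\,y,
\]
where $r$ ranges over all rectangles from $x$ to $y$ that avoid the $X$'s.
The complex $\GC^-(G)$ is the free $\Z[U_1,\dots,U_n]$-module on the
states, with the differential $\partial^-$ given by the terms with $r$
empty. The hat and tilde versions are obtained by setting some or all of
the $U_m$ equal to zero.

The Maslov and Alexander gradings satisfy
\begin{equation}
M(x)-M(y)=\mu(f)-2\sum_m O_m(f), \qquad
A(x)-A(y)=-\sum_m O_m(f)
\label{eq:gradings}
\end{equation}
for any domain $f$ from $x$ to $y$ that avoids the $X$'s. The variables
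$U_m$ and $v$ have bidegrees $(-2,-1)$ and $(2,0)$ respectively.

The states $x^+$ and $x^-$ consist of the upper right and lower left
corners, respectively, of the squares containing an $X$. Every rectangle
from $x^\pm$ contains an $X$, so both states are cycles in both complexes.
Their homology classes are the Legendrian invariants of
\cite{bib:OST,bib:LOPS}, and the class of $x^+$ is the transverse
invariant.

%*********************************************************************
\subsection{The algebra of positive domains}
\label{ssec:algebra}

We now forget the markings, and instead block the single square $(0,0)$.
Call a domain \textit{allowed} if it is positive and vanishes on this
square. We will use the following fact \cite[Section~2.1]{bib:MS}: an
allowed domain of index $k$ can be written as $r_1*\cdots*r_k$, where each
$r_m$ is an empty rectangle.

Let $\A$ be the group of formal, possibly infinite, integer linear
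combinations of allowed domains. Define the product of two domains to be
$f*f'$ if $f$ ends where $f'$ begins, and $0$ otherwise. An allowed domain
has only finitely many factorizations, so this makes $\A$ an associative
ring. Its unit is the sum over all states $x$ of the zero domain from $x$
to $x$. We have $\A=\prod_{k\geq0}\A^k$, where $\A^k$ involves only domains
of index $k$. An element is \textit{even} or \textit{odd} if it is
supported in even or odd indices.

For $1\leq i\leq n-1$, let $\H_i\in\A^2$ be the sum, over all states $x$, of
row $i$ regarded as a domain from $x$ to $x$. Define $\V_j\in\A^2$ in the
same way from column $j$, for $1\leq j\leq n-1$. Multiplying by one of
these elements on either side simply adds the row or column to a domain.
They are therefore central, and any power series in them defines a central
element of $\A$. For a set $I\subset\{1,\dots,n-1\}$, write
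$\H_I=\prod_{i\in I}\H_i$ and $\V_I=\prod_{j\in I}\V_j$.

Finally, define an odd element
\[
D=\sum_r S(r)\,r\in\A,
\]
where the sum is over all wrapped rectangles, from all states, whose
domains are allowed. Let $\partial\in\A^1$ be the part of $D$ of index $1$.
It is the signed sum of the allowed empty rectangles.

%*********************************************************************
%*********************************************************************

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We will show that $D$ is conjugate in $\A$ to an element that differs from
$\partial$ only by domains containing an entire row or column. The argument
has four steps, none of which involves a grid diagram. The first is to
compute $D^2$.

\begin{proposition}
We have
\[
D^2=\sum_I \frac{\H_I}{(1-\H_I)^2}-\sum_J\frac{\V_J}{(1-\V_J)^2},
\]
where $I$ and $J$ range over the nonempty intervals in $\{1,\dots,n-1\}$.
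In particular, $D^2$ and $\partial^2=\sum_i\H_i-\sum_j\V_j$ are central.
\label{prop:square}
\end{proposition}

\begin{proof}
The terms of $D^2$ correspond to pairs $(r_1,r_2)$ of wrapped rectangles,
with $r_1$ going from $x$ to $y$ and $r_2$ from $y$ to $z$, such that
$r_1*r_2$ is allowed. If $\tau$ and $\tau'$ are the Clifford elements
attached to $r_1$ and $r_2$, then
\begin{equation}
\hat{x}\,\tau\tau'=S(r_1)S(r_2)\,\hat{z}.
\label{eq:signs}
\end{equation}
We sort the pairs by the number of vertical circles that the sides of $r_1$
and $r_2$ have in common.

Suppose there are none. Then the same two rectangles in $\R^2$ can be
applied in the opposite order, which gives a different pair with the same
domain. Since $\tau\tau'=-\tau'\tau$, the two terms cancel.

Suppose there is exactly one. The point of $y$ on that circle is the
projection of a corner of both $r_1$ and $r_2$, and there is a unique
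translate of $r_2$ for which these corners coincide in $\R^2$. The pair
$(r_1,r_2)$ is then the same thing as a triple of points in $\R^2$ lying
over three different points of $x$, up to simultaneous translation,
together with a sequence of two rectangle moves on this triple. There are
eight possible sequences, which are listed in the appendix. They fall into
four pairs, and the two members of a pair have the same initial and final
triples. They therefore have the same domain in the plane, and hence in
the torus.

To compare signs, let $a,b,c$ be the vertical circles through the three
points, in their left-to-right order in $\R^2$. Put $\alpha=\tau_{ab}$,
$\beta=\tau_{bc}$, and $\gamma=\tau_{ac}=\alpha+\beta$. From
$\alpha^2=\beta^2=-1$ and $\alpha\beta+\beta\alpha=1$, we get
\[
\beta\gamma=\gamma\alpha=-\alpha\beta, \qquad
\alpha\gamma=\gamma\beta=-\beta\alpha.
\]
By \eqref{eq:signs} and the table in the appendix, the two members of each
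pair have opposite signs. These terms also cancel.

It remains to consider the case where $r_1$ and $r_2$ move the same two
points, so that $z=x$. Fix $x$ and two of its points, and let $y$ be the
state obtained by exchanging their heights. Let $I$ and $J$ be the
intervals of rows and columns in $\{1,\dots,n-1\}$ that lie between the two
points, and let $I^c$ and $J^c$ be their complements in $\Z/n$. Denote a
rectangle by its rows and columns. Then $r_{I,J}$ and $r_{I^c,J^c}$ go from
one of the states $x,y$ to the other, while $r_{I,J^c}$ and $r_{I^c,J}$ go
in the opposite direction.

By \eqref{eq:wrapped}, a wrapped version of $r_{I,J}$ is allowed exactly
when $st=0$, one of $r_{I,J^c}$ exactly when $t=0$, and one of $r_{I^c,J}$
exactly when $s=0$. No wrapped version of $r_{I^c,J^c}$ is allowed. Write
$\H=\H_I$ and $\V=\V_J$, and absorb the sign of each rectangle into its
symbol. The parts of $D$ going in the two directions are then
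\[
\Bigl(1+\sum_{s\geq1}\H^s+\sum_{t\geq1}\V^t\Bigr)r_{I,J}
=\frac{1-\H\V}{(1-\H)(1-\V)}\,r_{I,J}
\]
and
\[
\frac{r_{I,J^c}}{1-\H}+\frac{r_{I^c,J}}{1-\V}.
\]
The juxtaposition of $r_{I,J}$ and $r_{I,J^c}$, in either order, is the
union of the rows in $I$, and has sign $\tau_{ab}\tau_{ba}=1$. The
juxtaposition of $r_{I,J}$ and $r_{I^c,J}$ is the union of the columns in
$J$, and has sign $\tau_{ab}^2=-1$. So the contribution to $D^2$ is the
zero domain at $x$ multiplied by
\[
\frac{1-\H\V}{(1-\H)(1-\V)}
\left(\frac{\H}{1-\H}-\frac{\V}{1-\V}\right)
=\frac{\H}{(1-\H)^2}-\frac{\V}{(1-\V)^2}.
\]
As the two points range over all pairs of points of $x$, each interval $I$
occurs exactly once, and so does each interval $J$. Summing over these
pairs and over $x$ gives the formula for $D^2$. Its part of index $2$ is
the formula for $\partial^2$.
\end{proof}

Since $\partial^2$ is central, the map
\[
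d\colon\thinspace\A^k\to\A^{k+1}, \qquad
dh=\partial h-(-1)^k h\partial,
\]
satisfies $d^2=0$. The next result is the dual form of the computation of
Manolescu and Sarkar \cite[Section~3]{bib:MS}. The proof below pairs off
generators along thin rectangles, as in the lifting property of the Bruhat
order.

\begin{proposition}
The cohomology of $(\A^*,d)$ vanishes in all degrees $k\geq 1$.
\label{prop:vanish}
\end{proposition}

\begin{proof}
Let $C_k$ be the free abelian group on the allowed domains of index $k$.
Then $\A^k=\operatorname{Hom}(C_k,\Z)$, and $d$ is dual to the differential
\[
\delta f=\sum_{f=r*f'}S(r)\,f'+(-1)^k\sum_{f=f'*r}S(r)\,f'
\]
on $C_*$, where $r$ is an empty rectangle and $f'$ is an allowed domain. By
the universal coefficient theorem, it is enough to show that $H_*(C)$ is a
copy of $\Z$ in degree $0$.

For an allowed domain $f$ ending at $y$, put $a_j=f(j,0)$ and $b_i=f(0,i)$.
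These are nonnegative, and $a_0=a_n=b_0=b_n=0$. Let $\inv(y)$ be the number
of inversions of $y$, and filter $C_*$ by the nonnegative integer
\[
n^2\Bigl(\sum_j a_j+\sum_i b_i\Bigr)+\inv(y).
\]
Call a rectangle \textit{planar} if it misses row $0$ and column $0$.
Removing a nonplanar rectangle from either end of $f$ lowers the
filtration, since it lowers $\sum a_j+\sum b_i$. Removing a planar
rectangle from the end of $f$ preserves $a$ and $b$ and lowers $\inv(y)$.
Thus the associated graded complex is a direct sum of complexes
$C(y,a,b)$, in which the differential only removes planar empty rectangles
from the beginning of a domain.

Fix $(y,a,b)$. By \eqref{eq:domain}, for each state $x$ there is exactly one
domain from $x$ to $y$ with these values on row $0$ and column $0$, namely
\[
f_x(j,i)=a_j+b_i+N_x(j,i)-N_y(j,i).
\]
Those $f_x$ that are positive form a basis of $C(y,a,b)$.

If $a=b=0$ and $y$ is the identity permutation, then
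$f_x(j,i)=N_x(j,i)-\min(i,j)\leq0$. In this case $f_x$ is positive only for
$x=y$, and $C(y,a,b)$ is a copy of $\Z$ in degree $0$. This summand is the
whole of filtration level $0$. We claim that all other summands are
acyclic, which will finish the proof.

Reflection in the diagonal exchanges $a$ with $b$, and the argument that
follows does not depend on the signs of the rectangles. We may therefore
assume that $a\neq0$ or that $y$ is not the identity. Write
$c_j=2a_j-a_{j-1}-a_{j+1}$. There is then an index $1\leq j\leq n-1$ such
that
\begin{equation}
c_j\geq1, \qquad\text{or}\qquad c_j=0 \text{ and } y(j)>y(j+1).
\label{eq:good}
\end{equation}
Indeed, if $a\neq0$, take the first index at which $a$ attains its maximum;
if $a=0$, take any descent of $y$.

Call a state $x$ \textit{rising} if $x(j)<x(j+1)$, and let $x^*$ be the
state obtained by exchanging these two values. For rising $x$, the squares
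$(j,i)$ with $x(j)\leq i<x(j+1)$ form a planar empty rectangle $r_x$ from
$x$ to $x^*$, and $f_x=r_x*f_{x^*}$. If $f_{x^*}$ is positive, then so is
$f_x$. Conversely, suppose that $f_x$ is positive. At a square $(j,i)$ of
$r_x$, we have
\begin{align*}
2f_x(j,i) &\geq 2f_x(j,i)-f_x(j-1,i)-f_x(j+1,i) \\
&= c_j+1-[y(j)\leq i]+[y(j+1)\leq i] \\
&\geq 1
\end{align*}
by \eqref{eq:good}. So $f_x\geq1$ on $r_x$, and $f_{x^*}$ is positive. It
follows that $x\mapsto x^*$ matches the rising generators of $C(y,a,b)$
bijectively with the remaining generators.

Next, let $r\neq r_x$ be a planar empty rectangle from a rising state $x$
to a state $x'$. Then $r$ moves at most one of the points $(j,x(j))$ and
$(j+1,x(j+1))$. If it raised the first above the second, then the second
would lie in the interior of $r$. If it lowered the second below the first,
then the first would lie in the interior of $r$. Hence $x'$ is rising.

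Write $C(y,a,b)=P\oplus Q$, where $P$ is spanned by the rising generators
and $Q$ by the others. We have shown that the component $P\to Q$ of the
differential sends $f_x$ to $\pm f_{x^*}$, and so is an isomorphism. By
subtracting a boundary, we can move any cycle into $P$, and a cycle in $P$
must be zero. This proves the claim.
\end{proof}

Proposition~\ref{prop:vanish} implies that an odd element that begins with
$\partial$ and has central square is determined up to conjugation by that
square.

\begin{proposition}
Let $E,E'\in\A$ be odd elements whose parts of index $1$ are both equal to
$\partial$. If $E^2=E'^2$ and this element is central, then $gE=E'g$ for
some even invertible $g\in\A$ whose part of index $0$ is $1$.
\label{prop:rigid}
\end{proposition}

\begin{proof}
Suppose that $E$ and $E'$ agree in indices less than $2k+1$, where
$k\geq1$, and let $\epsilon$ be the part of $E-E'$ of index $2k+1$. The part
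of index $2k+2$ in
\[
0=E^2-E'^2=E(E-E')+(E-E')E'
\]
is $\partial\epsilon+\epsilon\partial=d\epsilon$. By
Proposition~\ref{prop:vanish}, $\epsilon=\partial h_k-h_k\partial$ for some
$h_k\in\A^{2k}$. The element $1+h_k$ is invertible, and modulo terms of index
greater than $2k+1$ we have
\[
(1+h_k)E(1+h_k)^{-1}\equiv E+h_k\partial-\partial h_k=E-\epsilon\equiv E'.
\]
This conjugate of $E$ is odd, and it has the same square as $E$ because
$E^2$ is central. So we may replace $E$ by it and continue with $k+1$.
Starting from $k=1$, we obtain a product $g=\cdots(1+h_2)(1+h_1)$ that
stabilizes in each index and satisfies $gEg^{-1}=E'$.
\end{proof}

We cannot take $E=D$ and $E'=\partial$, since their squares differ. The
last step corrects $\partial$ so that the squares agree.

\begin{proposition}
There is an odd element $\partial'\in\A$ with $\partial'^2=D^2$ such that
every domain appearing in $\partial'-\partial$ has index at least $3$ and is
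at least $1$ on some entire row or column.
\label{prop:change}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:square}, $D^2$ is a power series in the $\H_i$ and
$\V_j$ with no constant term and with linear part $\sum\H_i-\sum\V_j$.
Assigning each higher monomial to one variable that divides it, we can
write
\[
D^2=\sum_{i=1}^{n-1}\lambda_i\H_i-\sum_{j=1}^{n-1}\nu_j\V_j,
\]
where the $\lambda_i$ and $\nu_j$ are power series in the same variables
with constant term $1$. For an allowed domain $f$, define
\[
\phi(f)=f\,\prod_{i=1}^{n-1}\lambda_i^{f(0,i)}
\prod_{j=1}^{n-1}\nu_j^{f(j,0)}.
\]
A given domain appears in $\phi(f)$ for only finitely many $f$, so $\phi$
extends to all of $\A$. It is a ring homomorphism, since the exponents are
additive under $*$ and the $\lambda_i$ and $\nu_j$ are central.

For $i\neq0$, row $i$ meets column $0$ in the square $(0,i)$ and misses row
$0$. Hence $\phi(\H_i)=\lambda_i\H_i$, and in the same way
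$\phi(\V_j)=\nu_j\V_j$. Put $\partial'=\phi(\partial)$. Then
\[
\partial'^2=\phi(\partial^2)=\phi\Bigl(\sum_i\H_i-\sum_j\V_j\Bigr)=D^2.
\]
Every term of $\partial'-\partial$ is an empty rectangle multiplied by a
nonconstant monomial in the $\H_i$ and $\V_j$, which gives the remaining
assertions.
\end{proof}

By Propositions~\ref{prop:rigid} and~\ref{prop:change}, there is an even
invertible element $g\in\A$, with part of index $0$ equal to $1$, such that
\begin{equation}
gD=\partial'g.
\label{eq:conj}
\end{equation}
This element depends only on $n$. We now restore the markings.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translate $G$ on the torus so that the square $(0,0)$ contains an $X$. Every
positive domain that avoids the $X$'s is then allowed.

There are only finitely many such domains. Indeed, by \eqref{eq:domain},
for fixed $j$ the difference $f(j,i)-f(j-1,i)$ takes at most two values as
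$i$ varies, and if it takes two then they are consecutive. This difference
is nonnegative in the row of the $X$ in column $j-1$, and nonpositive in
the row of the $X$ in column $j$. It therefore has absolute value at most
$1$. Since $f$ vanishes somewhere in each row, $0\leq f\leq n$.

Let $F$ be the free $\Z[U_1,\dots,U_n,v]$-module on the states; this is the
underlying module of both $\GC^-(G)\otimes\Z[v]$ and $\GC^\enh(G)$. For a
state $x$ and an allowed domain $f$, put
\[
x\cdot f=v^{\lfloor\mu(f)/2\rfloor}\,U^f\,y
\]
if $f$ goes from $x$ to $y$ and avoids the $X$'s, and $x\cdot f=0$ otherwise.
By the finiteness just proved, this extends linearly to define $w\cdot h$
for all $w\in F$ and $h\in\A$. A juxtaposition of positive domains avoids
the $X$'s if and only if both factors do. Consequently,
\begin{equation}
(w\cdot h)\cdot h'=w\cdot(hh')
\qquad\text{whenever $h$ or $h'$ is even.}
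\label{eq:action}
\end{equation}

A domain that is at least $1$ on an entire row or column contains an $X$,
and so acts as zero. By \eqref{eq:wrapped}, this applies to every wrapped
rectangle with $(s,t)\neq(0,0)$. By Proposition~\ref{prop:change}, it also
applies to every domain in $\partial'-\partial$. Therefore
\[
w\cdot D=\partial^\enh w \qquad\text{and}\qquad
w\cdot\partial'=w\cdot\partial=\partial^-w.
\]

Define $\Phi(w)=w\cdot g$. By \eqref{eq:conj} and \eqref{eq:action},
\[
\partial^\enh\Phi(w)=w\cdot(gD)=w\cdot(\partial'g)=\Phi(\partial^-w),
\]
so $\Phi$ is a chain map. Since $g^{-1}$ is even, \eqref{eq:action} also
shows that $w\mapsto w\cdot g^{-1}$ is inverse to $\Phi$. The map $\Phi$
preserves both gradings by \eqref{eq:gradings}. It is congruent to the
identity modulo $v$, because every domain in $g-1$ has index at least $2$.

An allowed domain of positive index that starts at $x^\pm$ begins with a
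rectangle from $x^\pm$, by the fact quoted in Section~\ref{ssec:algebra}.
That rectangle contains an $X$. Hence $x^\pm\cdot(g-1)=0$, and
$\Phi(x^\pm)=x^\pm$.

Finally, $\Phi$ remains an isomorphism after tensoring with any commutative
ring. The differential on its source does not involve $v$, so the homology
of the source is $\GH^-(G)[v]$ with the chosen coefficients.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:legendrian}]
In each version, $\Phi$ identifies the enhanced homology, together with the
class of $x^\pm$, with the pair $(H[v],\lambda)$. Here $H$ is the ordinary
homology and $\lambda\in H\subset H[v]$ is the ordinary class of $x^\pm$.
This gives the first assertion. For the second, an isomorphism of pairs
$(H,\lambda)\cong(H',\lambda')$ extends $v$-linearly to an isomorphism
$(H[v],\lambda)\cong(H'[v],\lambda')$. Conversely, an isomorphism of the
second kind reduces modulo $v$ to one of the first kind.
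\end{proof}

%*********************************************************************
%*********************************************************************

\section*{Appendix: Rectangles on three points}

Here we list the sequences of moves used in the proof of
Proposition~\ref{prop:square}. A triple of points in $\R^2$ is recorded by
the relative heights of its points, read from left to right, and a
rectangle move exchanges two heights that appear in increasing order. The
table contains every sequence of two such moves. Each is followed by its
Clifford product $\tau\tau'$, and the two sequences in each row cancel.
\[
\begin{array}{cc|cc}
123\to213\to231 & \alpha\beta & 123\to132\to231 & \beta\gamma \\
123\to132\to312 & \beta\alpha & 123\to213\to312 & \alpha\gamma \\
213\to231\to321 & \beta\alpha & 213\to312\to321 & \gamma\beta \\
132\to312\to321 & \alpha\beta & 132\to231\to321 & \gamma\alpha
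\end{array}
\]

These six triples also illustrate Theorem~\ref{thm:main}. Place them on the
lattice points of an unmarked $2\times2$ block of squares, keep only the
rectangles inside the block, and work modulo $2$. The only nonempty
rectangle goes from $123$ to $321$, so that
\[
\partial^\enh(123)=213+132+v\cdot321.
\]
The map that sends $213$ to $213+v\cdot321$ and fixes the other five triples
carries the ordinary differential to the enhanced one. Its one nontrivial
term counts the L-shaped domain in the third row of the table.

%*********************************************************************
%*********************************************************************

\end{document}
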